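\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\qq{\mathbb Q}
\def\ff{\mathbb F}
\def\ca{\mathcal A}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Alt{\mathrm{Alt}_4}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Linear groups and undecidability]{Words in linear groups, symmetric random walks\\ and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n$ be the coefficient of the identity in $u^n$, where $u\in\zz[\SL(4,\zz)]$. We prove that no algorithm decides whether $\{a_n\}$ is P-recursive, as conjectured by Garrabrant and Pak. The problem remains undecidable for the numbers of closed walks in undirected Cayley graphs of one fixed linear group. For cogrowth series of linear groups, algebraicity and D-algebraicity are undecidable as well.
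\end{abstract}

\maketitle

\section{Introduction}

A sequence $\{a_n\}$ is \emph{P-recursive} if it obeys a nontrivial linear recurrence with polynomial coefficients. Equivalently, its generating series is \emph{D-finite}. A series $f(t)$ is \emph{D-algebraic} if $t,f,f',\ldots$ satisfy a nonzero polynomial equation. Together with the diagonals of rational functions, these classes form the standard hierarchy
$$
\text{rational}\ \subset\ \text{algebraic}\ \subset\ \text{diagonal}\ \subset\ \text{D-finite}\ \subset\ \text{D-algebraic}.
$$
Each of the last two classes is closed under sums, products and substitution of an algebraic series, see e.g.~\cite[Ch.~6]{Sta}.

For a group $G$ and $u\in\zz[G]$, write $[1]\,u$ for the coefficient of the identity, and let
$$
\ca_u(t)\,=\,\sum_{n\ge0}\,[1]\,u^n\;t^n .
$$
We identify a finite multiset in $G$ with the sum of its elements. When $S=S^{-1}$ is \emph{symmetric}, $\ca_S$ is the \emph{cogrowth series}. It counts closed walks in an undirected Cayley graph, and it encodes the return probabilities of the random walk with steps in~$S$.

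Kontsevich asked whether $\ca_u$ is D-finite whenever $G\subseteq\GL(k,\zz)$. Garrabrant and Pak~\cite{GP} found counterexamples. They conjectured that one cannot even decide for which $u$ the answer is positive \cite[\S6.2]{GP}. We prove this conjecture.

\begin{thm}\label{t:main}
It is undecidable, given $u\in\zz[\SL(4,\zz)]$, whether $\{[1]\,u^n\}$ is P-recursive. In fact, from a Turing machine one can compute an element $u$ with nonnegative coefficients, supported on $F_2\times F_2\subset\SL(4,\zz)$, such that $\ca_u=1$ if the machine does not halt, and $\ca_u$ is not D-algebraic if it halts.
\end{thm}

Here and below, machines start on the empty tape unless an input is specified.

The element $u$ is far from symmetric, and the symmetric case is the one of most interest in group theory and probability. It presents a new difficulty. A symmetric walk can undo its steps, so it sees every relation between the generators. Yet we need generating sets which encode an arbitrary machine and whose cogrowth can still be found exactly. Our central result is that symmetry is no restriction. Let
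$$
\Gamma\,=\,F_2\times F_2\times\Alt\ \subset\ \SL(7,\zz),
$$
where the alternating group $\Alt$ acts on $\zz^3$ by rotations of a tetrahedron.

\begin{thm}\label{t:sym}
From any $u\in\zz[F_2\times F_2]$ one can compute a symmetric generating multiset $\mu$ of\/ $\Gamma$, an integer $D>0$ and a rational number $\kappa>0$, such that
$$
\ca_\mu(t)\,=\,\mathcal B(t)\,+\,\frac{\ca_u(\kappa z)}{2\sqrt{1-4D^2t^2}}\,,\qquad\text{where}\quad Dt=\frac{z}{1+z^2}\,,
$$
and the series $\mathcal B$ is D-finite. In particular, $\ca_\mu$ is D-finite, or D-algebraic, if and only if $\ca_u$ is.
\end{thm}

\begin{thm}\label{t:fixed}
There is an integer $r$ with the following property. From a Turing machine one can compute a symmetric generating set $S$ of the linear group $\Gamma\times(\zz/2)^r$, such that $\ca_S$ is D-finite if the machine does not halt, and is not D-algebraic if it halts. If multisets are allowed, one can take $r=0$.
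\end{thm}

Thus complete knowledge of the group does not suffice to decide whether its cogrowth is P-recursive. A second, independent construction lets the group vary, and reaches one level lower in the hierarchy.

\begin{thm}\label{t:alg}
There are an integer $k$ and an algebraic series $\ca_0$ with the following property. From a Turing machine one can compute a finite symmetric set $S\subset\SL(k,\zz)$, such that $\ca_S=\ca_0$ if the machine does not halt, and $\ca_S$ is not D-algebraic if it halts.
\end{thm}

A cogrowth series is rational exactly when the group is finite~\cite{Kou}. This is decidable, since finite subgroups of $\GL(k,\zz)$ have order at most $3^{k^2}$. We conclude:

\begin{cor}
For cogrowth series of finite symmetric subsets of\/ $\SL(k,\zz)$, with $k$ large, rationality is the only one of the five properties in the hierarchy that is decidable.
\end{cor}

All the negative statements rest on a parity obstruction to D-algebraicity (Section~\ref{s:parity}). For Theorem~\ref{t:main} we build an automaton which checks computations (Section~\ref{s:auto}), and turn it into group elements (Section~\ref{s:proof}). For Theorems~\ref{t:sym} and~\ref{t:fixed} we place $u$ in a corner of a unitary matrix $U$ over the group ring, and realize $U+U^{-1}$ inside a random walk (Section~\ref{s:sym}). Theorem~\ref{t:alg} uses reflection groups and Hilbert's tenth problem (Section~\ref{s:refl}). Earlier work and the origins of the ideas are discussed in Section~\ref{s:fin}.

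\section{Parity of D-algebraic series}\label{s:parity}

\begin{lem}\label{l:mod2}
Let $f=\sum a_nt^n\in\zz[[t]]$, and suppose that $a_n$ is odd exactly for $n\in\{n_1<n_2<\ldots\}$. Assume that $n_{i+1}/n_i\to\infty$, and that $\{n_i\}$ has infinitely many $2$-adic accumulation points. Then $f$ is not D-algebraic.
\end{lem}

\begin{proof}
Suppose that $f$ is D-algebraic. Then the field $K=\qq(t,f,f',\ldots)$ has finite transcendence degree $d$ over $\qq(t)$. It contains the integer series
$$
f_j\,=\,\frac{t^jf^{(j)}}{j!}\,=\,\sum_n\binom nj a_nt^n .
$$
Choose $s$ and distinct residues $r_0,\ldots,r_d$ modulo $2^s$, each attained by infinitely many~$n_i$. By Lucas's theorem, for $j<2^s$ the parity of $\binom nj$ depends only on $n$ modulo~$2^s$. The matrix $\bigl(\binom rj\bigr)_{0\le r,j<2^s}$ is unitriangular. Hence, for each $c$, some integer combination of the $f_j$ reduces modulo~$2$ to
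$$
g_c\,=\,\sum_{n_i\equiv r_c \bmod 2^s}t^{n_i}\ \in\ \ff_2[[t]].
$$
These $d+1$ combinations lie in $K$, so they satisfy a polynomial relation over $\zz[t]$ with coprime integer coefficients. Reducing it modulo~$2$, we see that $g=(g_0,\ldots,g_d)$ is algebraically dependent over $\ff_2(t)$.

Take a nonzero $R\in\ff_2[t,X_0,\ldots,X_d]$ with $R(t,g)=0$, of least total degree in the $X$-variables. It involves some variable $X_c$. Let $R_1$ be its leading coefficient with respect to~$X_c$, and let $\delta$ be the total degree of $R$ in all variables. List the exponents occurring in $g$ as $e_1<e_2<\ldots$, so that $e_{i+1}/e_i\to\infty$. Let $p_i$ be the truncation of $g$ to exponents at most~$e_i$.

For large $i$, the polynomial $R(t,p_i)$ has degree at most $\delta e_i$ and is divisible by $t^{e_{i+1}}$. Thus it is zero. Now take a large $i$ such that $e_i$ occurs in~$g_c$. Then $p_i=p_{i-1}+t^{e_i}\mathbf 1_c$, where $\mathbf 1_c$ is a coordinate vector. Therefore
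$$
Q(Y)\,=\,R(t,\,p_{i-1}+Y\mathbf 1_c)\ \in\ \ff_2[t][Y]
$$
vanishes at $Y=t^{e_i}$. The coefficients of $Q$ have degree at most $\delta e_{i-1}<e_i$, so all of them are zero. One of them is $R_1(t,p_{i-1})$. Letting $i\to\infty$ gives $R_1(t,g)=0$, contrary to the choice of~$R$.
\end{proof}

\section{An automaton for computation histories}\label{s:auto}

Let $M$ be a nondeterministic Turing machine with a single tape, infinite to the right, and let $w$ be an input. Denote by $m(T)$ the number of computations of $M$ on $w$ which halt within $T$ steps and leave on the tape the binary digits of~$T$, lowest digit first.

We write the configuration at time $i$ as a word $c_i$ of length $|w|+2+i$ over a finite alphabet~$\Sigma$. A letter records a tape symbol, and the state if the head is at that cell. On a second track it records a binary digit of~$i$. Once the machine has halted it stays put, while the second track goes on counting.

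Let $\square$ be a blank cell with digit $0$ and no head. Neither the head nor the counter can reach the newly added cell, so $c_{i+1}=c'\square$ with $|c'|=|c_i|$. We write $c_i\vdash c'$ when $c'\square$ is a possible successor of~$c_i$. A step of $M$ is local, and adding $1$ requires only a carry. Hence the relation $\vdash$ is recognized by a finite automaton which reads both words in parallel.

Call a configuration \emph{final} if $M$ has halted and its tape spells the number on the second track. This is also a regular condition. Then $m(T)$ is the number of \emph{histories} $c_0,\ldots,c_T$ in which $c_T$ is final.

Let $X$ be the free group on $\Sigma\cup\{\#,\diamond\}$. A \emph{round} is a sequence of elements of $X\times X$, called \emph{moves}, consisting of the following parts in order:
\begin{enumerate}
\item the move $(c_0\#,1)$;
\item any number of \emph{rows} $(x_1',x_1)\cdots(x_j',x_j)\,(\square\#,\#)$, each with $x_1\cdots x_j\vdash x_1'\cdots x_j'$;
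\item the moves $(\diamond,x_1)\cdots(\diamond,x_j)\,(\diamond,\#)$, where $x_1\cdots x_j$ is final;
\item any number of moves $(\diamond,\diamond^2)$;
\item any number of moves $(x^{-1},x^{-1})$, where $x\in\Sigma\cup\{\#,\diamond\}$;
\item the move $(1,1)$.
\end{enumerate}
The \emph{label} of a round is the product of its moves. A round is \emph{trivial} if its label is $(1,1)$. Put $h=|w|+3$ and
$$
\ell(T)\,=\,T^2+(2h+4)\,T+5h+2 .
$$

\begin{lem}\label{l:rounds}
The generating series of trivial rounds by length is $\rho(t)=\sum_T m(T)\,t^{\ell(T)}$.
\end{lem}

\begin{proof}
Parts (1)--(4) produce two positive words. The round is trivial if and only if these words are equal and part (5) erases them letter by letter. Suppose that there are $T$ rows, given by $d_i\vdash d_i'$ for $0\le i<T$. Let $d_T$ be the word in part~(3), and let part (4) have $j$ moves. The two words are
$$
c_0\#\,d_0'\square\#\cdots d_{T-1}'\square\#\;\diamond^{\,|d_T|+1+j}
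\qquad\text{and}\qquad
d_0\#\,d_1\#\cdots d_T\#\;\diamond^{\,2j}.
$$
They are equal if and only if $d_0=c_0$, $\,d_{i+1}=d_i'\square$ for all $i<T$, and $j=|d_T|+1$. So trivial rounds with $T$ rows correspond bijectively to the histories counted by $m(T)$. In such a round $|d_i|+1=h+i$, and the number of moves is
$$
2\,+\,2\sum_{i=0}^T(h+i)\,+\,3(h+T)\,=\,\ell(T). \qedhere
$$
\end{proof}

Rounds form a regular language over a finite alphabet of moves. Let $\Delta$ be its minimal deterministic automaton, with the dead state removed. It has an initial vertex with no incoming edges, and one terminal vertex, with no outgoing edges. Paths between these two vertices correspond bijectively to rounds. Only the label of the first edge depends on~$w$.

A closed path in $\Delta$ can be repeated inside a round. So its moves all come from parts (2)--(4), or all come from part~(5). This gives the following property:
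\begin{equation}
\text{both coordinates of the label of a nonempty closed path in $\Delta$ differ from $1$.}\tag{$\star$}
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{From the automaton to the group}
Take eight copies of $\Delta$, with labels in eight separate copies $X_1,\ldots,X_8$ of~$X$. For $j<8$, glue the terminal vertex of the $j$-th copy to the initial vertex of the next one. Add a \emph{closing edge}, labeled $(1,1)$, from the last terminal vertex to the first initial vertex.

Let $\Phi$ be the free product of $X_1,\ldots,X_8$ and of the free group on letters $s_p$, one for each vertex~$p$. To an edge $e$ from $p$ to $q$ with label $(x,y)$ we assign
$$
z_e\,=\,\bigl(s_p^{-1}x\,s_q,\ s_p^{-1}y\,s_q\bigr)\ \in\ \Phi\times\Phi .
$$
An arbitrary product of the $z_e$ need not follow a path, and errors made in different rounds may cancel. The next lemma shows that this cannot affect all the rounds.

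\begin{lem}\label{l:shield}
Suppose that $z_{e_1}\cdots z_{e_n}=1$ with $n\ge1$, and that the closing edge occurs $\nu$ times. Then $\nu\ge1$, and some block of consecutive edges is a trivial round. If $\nu=1$, then $e_1\cdots e_n$ is a closed path, and all eight of its rounds, read cyclically, are trivial.
\end{lem}

\begin{proof}
Fix one of the two coordinates, and consider labels in that coordinate only. Cut $e_1,\ldots,e_n$ into maximal paths. A path from $p$ to $q$ with label $x$ contributes $s_p^{-1}x\,s_q$. There is no cancellation between consecutive maximal paths. Since the product is~$1$, one of them must be closed and have label~$1$. Delete it and repeat the argument.

This partitions the sequence into closed paths $\gamma_1,\ldots,\gamma_k$ with label~$1$. By~$(\star)$, the path $\gamma_i$ uses the closing edge $\nu_i\ge1$ times. Read cyclically, it contains $8\nu_i$ rounds. We have $\sum\nu_i=\nu$, so $1\le k\le\nu$, and there are $8\nu$ rounds in all.

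Call a round \emph{broken} if it is not a block of consecutive edges of the original sequence. A break can occur only where some $\gamma_i$ wraps around, or at an adjacency created by a deletion. Each of the first $k-1$ deletions creates at most one adjacency. Thus at most $2k-1$ rounds are broken.

We claim that at most $2(\nu_i-1)$ rounds of $\gamma_i$ have label different from~$1$. Indeed, their labels satisfy $x_1x_2\cdots x_{8\nu_i}=1$, where $x_j\in X_j$ and the indices of the free factors are taken modulo~$8$. Suppose that not all $x_j$ are~$1$. By the normal form for free products, there are $j<j'$, congruent modulo~$8$, such that $x_j,x_{j'}\ne1$ and all terms between them are~$1$. Replace this segment by the single term $x_jx_{j'}$. This lowers $\nu_i$ by at least one, and lowers the number of terms different from $1$ by at most two. No such pair exists when $\nu_i=1$, so the claim follows by induction.

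The sequence contains $8\nu$ occurrences of initial edges of copies of~$\Delta$. We have shown that at most
$$
(2k-1)+2(\nu-k)\,<\,4\nu
$$
of them fail to begin an unbroken round with label~$1$. The same bound holds for the other coordinate. Hence some occurrence works for both coordinates, and it begins a trivial round.

If $\nu=1$, then $k=1$ in both coordinates, and the last assertion follows from the claim.
\end{proof}

\subsection{Counting words modulo 4}
Let $u$ be the sum of all the $z_e$, with the closing edge taken twice. We embed $\Phi$ in $F_2$, and $F_2$ in $\SL(2,\zz)$. Then $u$ is supported on $F_2\times F_2\subset\SL(4,\zz)$.

\begin{lem}\label{l:univ}
If $m(T)=0$ for all $T$, then $\ca_u=1$. In general, $\frac12(\ca_u-1)$ has integer coefficients, and
$$
\tfrac12\bigl(\ca_u(t)-1\bigr)\,\equiv\,\sum_T m(T)\,t^{8\ell(T)+1}\mod 2 .
$$
\end{lem}

\begin{proof}
The first assertion follows from Lemmas~\ref{l:rounds} and~\ref{l:shield}. For the second, note that a sequence of edges with product $1$ has weight $2^\nu$, with $\nu\ge1$. So only $\nu=1$ matters modulo~$4$. By Lemma~\ref{l:shield}, these sequences are the rotations of the closed paths made of the closing edge and eight trivial rounds. Such a path of length $n$ has $n$ distinct rotations. Therefore
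$$
\tfrac12(\ca_u-1)\,\equiv\,t\,\frac{d}{dt}\bigl(t\rho(t)^8\bigr)\,\equiv\,t\rho(t^8)\mod 2 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix the following machine~$M$. On input $w$, it simulates the Turing machine with code~$w$. If the simulation halts, $M$ chooses an integer $i\ge1$, in exactly one way for each~$i$, and outputs $T_i=2^{i^2}+i$. For a fixed $w$ this takes time polynomial in~$i$.

If $w$ does not halt, then $m$ vanishes identically and $\ca_u=1$.

If $w$ halts, then $m(T_i)=1$ for all large $i$, and $m(T)=0$ when $T$ is not one of the~$T_i$. Up to finitely many terms, the odd coefficients of $\frac12(\ca_u-1)$ are therefore at $n_i=8\ell(T_i)+1$. Clearly $n_{i+1}/n_i\to\infty$. For any $a\in\nn$, take $i=a+2^j$ and let $j\to\infty$. Then $n_i\to8\ell(a)+1$ in the $2$-adic topology, and these limits are distinct. By Lemma~\ref{l:mod2}, the series $\ca_u$ is not D-algebraic.
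\end{proof}

Note for later use that the number of terms of $u$ does not depend on~$w$.

\section{Symmetric random walks}\label{s:sym}

\subsection{A unitary dilation}
For a matrix $Y$ over $\qq[G]$, let $Y^*$ be its transpose with every group element inverted. We call $Y$ \emph{unitary} if $YY^*=Y^*Y=I$.

\begin{lem}\label{l:dil}
Let $\deg\colon G\to\zz$ be a homomorphism, and let $\zeta\in G$ have degree~$1$. Let $u=g_1+\ldots+g_m$ with $m\ge1$, where each $g_j$ is plus or minus a group element of degree~$0$. Then there is an explicit unitary $3\times3$ matrix $U$ over $25^{-m}\zz[G]$, such that
$$
[1]\tr U^n\,=\,[1]\tr U^{-n}\,=\,\kappa^n\,[1]\,u^n\quad\text{for all }n\ge1,\qquad\text{where}\quad\kappa=\tfrac{16}{15}\bigl(\tfrac35\bigr)^m.
$$
\end{lem}

\begin{proof}
Consider the unitary matrices
$$
O=\frac1{25}\begin{pmatrix}15&0&20\\-16&15&12\\-12&-20&9\end{pmatrix},\qquad
W=\begin{pmatrix}0&-1&0\\ \zeta&0&0\\0&0&1\end{pmatrix},
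$$
and put
$$
U_j=\diag(1,g_j,\zeta)\;O\;\diag(1,g_j^{-1},\zeta),\qquad U=W\,U_1\cdots U_m .
$$
The entries of $W$ and of the $U_j$ lie in the ring spanned by the elements of nonnegative degree. The elements of positive degree span an ideal of this ring, on which $[1]$ vanishes. Modulo this ideal,
$$
U_j\,\equiv\,\frac35\begin{pmatrix}1&0&0\\-\frac{16}{15}g_j&1&0\\0&0&0\end{pmatrix},
\qquad\text{and so}\qquad
U\,\equiv\,\begin{pmatrix}\kappa u&-(3/5)^m&0\\0&0&0\\0&0&0\end{pmatrix}.
$$
Hence $\tr U^n\equiv\kappa^nu^n$ for $n\ge1$. The formula for negative powers follows from $U^{-n}=(U^n)^*$.
\end{proof}

\subsection{Removing the signs}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $G=F_2\times F_2$, and let $x,y$ generate the first factor. Apply the injective endomorphism $x\mapsto x$, $\,y\mapsto yxy^{-1}$ to that factor. This does not change~$\ca_u$. Now $u$ is supported in degree~$0$, where the degree is the exponent sum of~$y$. Take $U$ from Lemma~\ref{l:dil} with $\zeta=(y,1)$, and write
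$$
H\,=\,U+U^*\,=\,\sum_{g\in G}H_g\,g .
$$
The $H_g$ are rational matrices, and $H_{g^{-1}}$ is the transpose of~$H_g$. Since $U$ is unitary, the entries of $H_g$ have absolute value at most~$2$.

For $s=z/(1+z^2)$ we have the Poisson kernel identity
$$
\sum_{n\ge0}s^n\,(U+U^{-1})^n\,=\,\frac1{\sqrt{1-4s^2}}\,\sum_{j\in\zz}z^{|j|}\,U^j .
$$
Lemma~\ref{l:dil} then gives
\begin{equation}\label{e:poisson}
\sum_{n\ge0}s^n\,[1]\tr H^n\,=\,\frac{1+2\,\ca_u(\kappa z)}{\sqrt{1-4s^2}}\,.
\end{equation}

View $\Alt$ as a group of twelve signed permutation matrices of size~$3$. This representation is absolutely irreducible. By Schur orthogonality, the map
$$
Y\ \mapsto\ \widehat Y\,=\,\frac14\sum_{c\in\Alt}\tr(Yc^{-1})\,c
$$
from $3\times3$ rational matrices to $\qq[\Alt]$ is multiplicative. We have $[1]\,\widehat Y=\frac14\tr Y$. We also have $\widehat Y\,\sigma=\sigma\,\widehat Y=0$, where $\sigma$ is the sum of all elements of~$\Alt$. Put
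$$
\mu_1\,=\,\sum_g\,g\,\widehat{H_g}\ \in\ \qq[\Gamma].
$$
This element is symmetric, and $[1]\,\mu_1^n=\frac14[1]\tr H^n$ for $n\ge1$. Its coefficients have absolute value at most~$\frac32$, and they become integers after multiplication by $D=4\cdot25^m$.

For $i=1,2$, let $\beta_i$ be the subset of the $i$-th factor of $G$ consisting of~$1$, the two generators and their inverses, and the projection of $\{g: H_g\ne0\}$. It is finite and symmetric. Define
$$
\mu\,=\,2D\,\beta_1\beta_2\,\sigma\,+\,D\,\mu_1 .
$$
Then $\mu$ is symmetric, its support is $\beta_1\times\beta_2\times\Alt$, and its coefficients there are positive integers. So $\mu$ is a symmetric generating multiset of~$\Gamma$. The two summands annihilate each other, and $\sigma^2=12\sigma$. Hence, for $n\ge1$,
$$
[1]\,\mu^n\,=\,\frac{(24D)^n}{12}\,\bigl([1]\,\beta_1^n\bigr)\bigl([1]\,\beta_2^n\bigr)\,+\,\frac{D^n}4\,[1]\tr H^n .
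$$
The series $\ca_v$ is algebraic for every $v\in\zz[F_2]$, see~\cite{Hai}. A termwise product of P-recursive sequences is P-recursive, so the first term is P-recursive. Applying \eqref{e:poisson} with $s=Dt$ to the second term completes the proof.
\end{proof}

\subsection{Removing the multiplicities}

\begin{lem}\label{l:sets}
Let $\mu$ be a symmetric generating multiset of a noncyclic group~$\Gamma$. Suppose that it has at most $N$ distinct elements, all of multiplicity less than~$2^s$, and let $C=(\zz/2)^{sN}$. Then one can construct a symmetric generating set $S$ of\/ $\Gamma\times C$, such that
$$
\ca_S(t)\,-\,|C|^{-1}\ca_\mu\bigl(2^{-s}|C|\,t\bigr)\quad\text{is algebraic.}
$$
\end{lem}

\begin{proof}
Write $C$ as a product of $N$ blocks $(\zz/2)^s$. Assign a separate block $C_g=C_{g^{-1}}$ to each pair $\{g,g^{-1}\}$ in the support of~$\mu$. Choose a set $J_g=J_{g^{-1}}$ of nonzero elements of $C_g$ whose size is the multiplicity of~$g$. Let $S$ consist of all pairs $(g,c)$ such that the $C_g$-component of $c$ lies in~$J_g$.

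This set is symmetric. Quotients of elements of $S$ with the same $g$ give all blocks other than~$C_g$. At least two blocks are assigned, so $S$ generates $\Gamma\times C$.

Summing over the characters $\chi$ of $C$, we get
$$
\ca_S\,=\,|C|^{-1}\sum_\chi\ca_{u_\chi}\,,\qquad\text{where}\quad u_\chi=\sum_{(g,c)\in S}\chi(c)\,g .
$$
For $\chi=1$ we have $u_\chi=2^{-s}|C|\,\mu$. For $\chi\ne1$, the coefficient of $g$ in $u_\chi$ vanishes unless $\chi$ is trivial on every block other than~$C_g$. Thus $u_\chi$ is supported on at most one pair $\{g,g^{-1}\}$. It lies in the group ring of a cyclic group, so $\ca_{u_\chi}$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
Theorems~\ref{t:main} and~\ref{t:sym} give the statement for multisets. The number $m$ of terms of the element $u$ in Theorem~\ref{t:main} does not depend on the given machine. The size of the support of $\mu$ and its multiplicities are bounded in terms of~$m$. So we can apply Lemma~\ref{l:sets} with fixed $s$ and~$N$, and take $r=sN$.
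\end{proof}

\section{Reflection groups and algebraicity}\label{s:refl}

We now prove Theorem~\ref{t:alg}. The group will be virtually free, unless a Diophantine equation has a solution. In that case it will have a sparse family of extra relations.

\subsection{Reflections}
Let $V$ be a lattice. For $i$ in a possibly infinite index set, let $v_i\in V$ and $\lambda_i\in V^*$ satisfy $\lambda_i(v_i)=2$, and let $r_i(x)=x-\lambda_i(x)\,v_i$. Assume that for $i\ne j$ the numbers $\lambda_i(v_j)$ and $\lambda_j(v_i)$ are either both zero or both at most~$-2$. In the first case we call $i$ and $j$ \emph{adjacent}; then $r_i$ and $r_j$ commute. Assume also that some $\eta\in V^*$ satisfies $\eta(v_i)=1$ for all~$i$.

A word in the indices is \emph{reduced} if no two equal letters are consecutive or separated only by letters adjacent to them.

\begin{lem}\label{l:tits}
If $i_1\cdots i_n$ is a nonempty reduced word, then $\eta(r_{i_1}\cdots r_{i_n}v_{i_n})<0$.
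\end{lem}

\begin{proof}
For a prefix $i_1\cdots i_p$, put $\varphi_j=\eta(r_{i_1}\cdots r_{i_p}v_j)$. Call $j$ \emph{exposed} if it occurs in the prefix and all letters after its last occurrence are adjacent to it. We show by induction on $p$ that:
\begin{enumerate}
\item[(a)] $\varphi_j+\varphi_l>0$ whenever $j\ne l$ are not adjacent;
\item[(b)] $\varphi_j>0$ unless $j$ is exposed.
\end{enumerate}
Both statements hold for $p=0$. The next letter $i$ is not exposed, so $\varphi_i>0$. Appending it replaces $\varphi_j$ by $\varphi_j'=\varphi_j-\lambda_i(v_j)\,\varphi_i$. Thus $\varphi_i'=-\varphi_i$, and $\varphi_j'=\varphi_j$ for $j$ adjacent to~$i$. For all other $j$, we have $\varphi_j'\ge\varphi_j+2\varphi_i>\varphi_i$ by~(a). It follows that (a) and (b) persist. The last step gives $\varphi_{i_n}<0$.
\end{proof}

Let $F$ be the free group on $a_1,\ldots,a_m$. A \emph{matrix coefficient} is a function $g\mapsto\lambda(gv)$, where $F$ acts on a lattice by matrices of determinant~$1$, $v$ is a vector and $\lambda$ is an integer linear form. Matrix coefficients form a ring which is closed under $g\mapsto g^{-1}$.

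Fix an embedding $\tau$ of $F$ into the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Write $\|\cdot\|^2$ for the sum of the squares of the entries of a matrix. If $\tau(g)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $\|\tau(g)\|^2=2+(a-d)^2+(b+c)^2$. Both $a-d$ and $b+c$ are even, and they vanish together only for a matrix of finite order. So $\|\tau(g)\|^2\ge6$ for $g\ne1$.

\begin{lem}\label{l:lin}
Let $\psi\ge0$ be a matrix coefficient with zero set $Z\subseteq F$. Then the group
$$
G_Z\,=\,\bigl\langle\,F,\ r_1,\ r_2\ \bigm|\ r_1^2=r_2^2=1,\ \ [\,r_1,\,g\,r_2\,g^{-1}]=1\ \text{ for }g\in Z\,\bigr\rangle
$$
has an explicit faithful integer representation, whose dimension depends only on that of~$\psi$. The elements of $F$ have determinant~$1$, and $r_1,r_2$ have determinant~$-1$.
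\end{lem}

\begin{proof}
Consider the matrix coefficients
$$
A_{11}(g)=A_{22}(g)=4-\|\tau(g)\|^2,\qquad A_{12}(g)=-2\psi(g),\qquad A_{21}(g)=-2\psi(g^{-1}).
$$
Write $A_{bc}(g)=\lambda_{bc}(g\,v_{bc})$ on a lattice~$V_{bc}$. Let $V$ be the direct sum of these four lattices and of a trivial summand $\zz\,\varepsilon$, with coordinate~$\eta$. Put $v_c=v_{1c}+v_{2c}+\varepsilon$ and $\lambda_b=\lambda_{b1}+\lambda_{b2}$. Then $\lambda_b(g\,v_c)=A_{bc}(g)$.

The pairs $(g\,v_b,\ \lambda_b\circ g^{-1})$, indexed by $(b,g)\in\{1,2\}\times F$, satisfy the assumptions above. The corresponding reflections are $r_{b,g}=g\,r_b\,g^{-1}$, where $r_b=r_{b,1}$. The adjacent pairs of indices are $(1,h)$ and $(2,hg)$, with $h\in F$ and $g\in Z$. So we have a representation of~$G_Z$.

Using the relations, any element of $G_Z$ can be written as $\omega g$, where $g\in F$ and $\omega$ is a reduced word in the~$r_{b,h}$. Suppose that $\omega$ is nonempty, with last letter~$i$. By Lemma~\ref{l:tits}, $\omega g$ sends the vector $g^{-1}v_i$, on which $\eta=1$, to a vector on which $\eta<0$. If $\omega$ is empty and $g\ne1$, then $g\,v_1\ne v_1$, because $A_{11}(g)\ne A_{11}(1)$. Hence the representation is faithful.
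\end{proof}

\subsection{A sparse set of relations}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an integer polynomial $P$ such that the $e$-th Turing machine halts if and only if $P(e,x)=0$ for some $x\in\zz^d$.

Fix an injective integer polynomial $c\colon\zz^{d+1}\to\nn$ which is at least the absolute value of each argument. One can compose it from $x\mapsto2x^2+x$ and $(a,b)\mapsto(a+b)^2+a$. Let $R=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ and $m=d+3$. Define
$$
Z\,=\,\bigl\{\,a_1^{x_1}\cdots a_d^{x_d}\,a_{d+1}^{\,y}\,a_{d+2}^{\,j}\,a_{d+3}^{\,l}\ :\ P(e,x)=0,\ \ j=2c(x,y)^2,\ \ l=(R^j)_{11}\,\bigr\}.
$$
This is the zero set of a nonnegative matrix coefficient. Indeed, let $\xi_i(g)$ be the exponent sum of $a_i$ in~$g$. Then $\xi_i$ is a matrix coefficient, and so are the entries of $Y^{\xi_i(g)}$ for any $Y\in\SL(2,\zz)$. We take
\begin{align*}
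\psi\,=\ &P(e,\xi_1,\ldots,\xi_d)^2+\bigl(\xi_{d+2}-2c(\xi_1,\ldots,\xi_{d+1})^2\bigr)^2+\bigl(\xi_{d+3}-(R^{\xi_{d+2}})_{11}\bigr)^2\\
&+\bigl\|\,\tau(g)-\tau(a_1)^{\xi_1}\cdots\tau(a_m)^{\xi_m}\bigr\|^2 .
\end{align*}
This is a combination of finitely many fixed matrix coefficients, with weights polynomial in~$e$. So its dimension does not depend on~$e$.

\begin{lem}\label{l:sparse}
If $Z\ne\varnothing$, then $\sum_{g\in Z,\ |g|\text{ even}}z^{4|g|}$ satisfies the assumptions of Lemma~\ref{l:mod2}. Here $|g|$ is the word length in~$F$.
\end{lem}

\begin{proof}
The element with parameters $(x,y)$ has length
$$
L(x,y)\,=\,|x_1|+\ldots+|x_d|+|y|+j+l\,=\,l+O(c^2),\qquad\text{where }c=c(x,y).
$$
Distinct parameters give distinct values of~$c$, and $(R^{j+1})_{11}\ge5\,(R^j)_{11}$ for $j\ge0$. Hence, with finitely many exceptions, the lengths are distinct, and the ratios of successive lengths tend to infinity.

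Fix a solution $x$. Since $R\equiv I$ modulo~$2$, we have $R^{2^s}\equiv I$ modulo~$2^s$. So for $y\ge0$, the residue of $L(x,y)$ modulo $2^s$ depends only on that of~$y$. Thus $L(x,y+2^s)\to L(x,y)$ in the $2$-adic topology as $s\to\infty$. Since $j$ is even and $l$ is odd, $L(x,y)$ is even for every second~$y$. This gives infinitely many accumulation points.
\end{proof}

\subsection{Counting closed walks}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Represent $G_Z$ as in Lemma~\ref{l:lin}, and add two coordinates. Let $S$ consist of the matrices
$$
a_i^{\pm1}\oplus\diag(1,1),\qquad r_b\oplus\diag(1,-1),\qquad r_b\oplus\diag(-1,1),
$$
for $1\le i\le m$ and $b=1,2$. This is a symmetric subset of $\SL(k,\zz)$, with $k$ independent of~$e$. A word in $a_i^{\pm1},r_1,r_2$ which is trivial in $G_Z$ has an even number $p$ of letters~$r_b$. If $p>0$, it has exactly $2^{p-1}$ lifts to a trivial word in~$S$.

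Suppose that the machine does not halt. Then $Z=\varnothing$ and $G_Z=F*\zz/2*\zz/2$, so $\ca_S$ is a fixed series~$\ca_0$. It is algebraic, because $S$ generates a virtually free group~\cite{MS,Woe}.

Suppose now that the machine halts. The difference $\ca_S-\ca_0$ counts lifts of the words which are trivial in $G_Z$ but not in~$G_\varnothing$. Write such a word as a product of $p$ reflections $r_{b,g}$ and an element of~$F$. By the proof of Lemma~\ref{l:lin}, the reflections cancel by commutations, and at least one commutation is needed. Hence $p\ge4$. When $p=4$, the reflections form a pattern $\alpha\beta\alpha\beta$ with adjacent indices $\alpha,\beta$. Words with $p\ge6$ contribute multiples of~$32$.

The words with $p=4$ which start with $r_1$ among their reflections have the form
$$
w_0\,r_1\,w_1\,r_2\,w_2\,r_1\,w_3\,r_2\,w_4\,.
$$
Here the $w_i$ are words in the $a_i^{\pm1}$, and their values in $F$ satisfy
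$$
w_1=w_3=g,\qquad w_2=w_4w_0=g^{-1},\qquad\text{for some } g\in Z.
$$
The remaining words are obtained by exchanging $r_1$ with $r_2$, and $g$ with~$g^{-1}$.

Let $E_g=\sum t^{|w|+1}$, summed over the words $w$ in the $a_i^{\pm1}$ with value~$g$. Then $E_{g^{-1}}=E_g$, and the derivative $E_g'$ enumerates the pairs $(w_4,w_0)$ by total length. Each word with $p=4$ has $8$ lifts. Therefore
$$
\ca_S-\ca_0\,\equiv\,16\sum_{g\in Z}E_g^3\cdot tE_g'\mod 32 .
$$

Put $q=2m-1$, and substitute $t=z/(1+qz^2)$. The classical formula for walks on a regular tree gives
$$
E_g\,=\,\frac{z^{|g|+1}}{1-z^2}\,,\qquad\text{and also}\qquad t\,\frac d{dt}\,=\,\frac{1+qz^2}{1-qz^2}\;z\,\frac d{dz}\,.
$$
Hence $tE_g'\equiv(|g|+1)\,E_g$ modulo~$2$. We obtain the following congruence in $\zz[[z]]$:
$$
\frac{(1-z^2)^4}{16\,z^4}\,\bigl(\ca_S-\ca_0\bigr)\,\equiv\,\sum_{g\in Z,\ |g|\text{ even}}z^{4|g|}\mod 2 .
$$
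By Lemmas~\ref{l:mod2} and~\ref{l:sparse}, the left-hand side is not D-algebraic. Therefore neither is~$\ca_S$.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
Cogrowth series are diagonals for groups which are virtually $F_m\times\zz^d$~\cite{Bis}. They are never D-finite for amenable groups of superpolynomial growth \cite{BM,GP}, and Bodart~\cite{Bod} gave a virtually nilpotent example which is not D-finite. The examples in \cite{GP} for products of free groups are not symmetric.

The closest earlier undecidability result is due to Pak and Soukup~\cite{PS}. It concerns congruences between cogrowth sequences in unitriangular groups. Assuming a Diophantine conjecture, they also constructed a cogrowth series which is not D-algebraic, to address a question of Katzarkov, Kontsevich and Stanley \cite[\S6.1]{GP}. Theorems~\ref{t:fixed} and~\ref{t:alg} give unconditional examples as a by-product, in other linear groups.

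\subsection{}
Yang and Zhang~\cite{YZ}, building on work of Kazachkov~\cite{Kaz}, proved that it is undecidable whether two integer matrices freely generate a group. So one cannot decide whether a cogrowth series equals that of a regular tree. This does not settle the questions considered here, since it gives no information about the nature of the series in the non-free case.

\subsection{}
Several ingredients are borrowed. The vertex letters $s_p$ and the doubled closing edge come from~\cite{GP}. The encoding of histories is the classical one for Post's correspondence problem. The use of several copies over disjoint alphabets follows Bell and Potapov~\cite{BP}, whose theorem already implies that the identity $\ca_u=1$ is undecidable.

Lemma~\ref{l:mod2} is a variant of a criterion in~\cite{PS}, where the exponents must meet all residue classes modulo powers of~$2$. The lacunary case of that criterion is credited there to unpublished notes of Garrabrant and Pak. Dilating a sum of unitaries to one unitary is familiar from operator theory and quantum computing, see e.g.~\cite{CW}. Lemma~\ref{l:sets} extends a remark in~\cite{Bod}. Lemma~\ref{l:tits} is the right-angled case of the Tits--Vinberg argument, see \cite{Vin} and \cite[Ch.~4]{BB}.

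\subsection{}
Our construction also rules out efficient formulas, in the spirit of the result on pattern avoidance in~\cite{GP2}. Namely, there is a symmetric generating multiset of $\Gamma$ whose cogrowth sequence cannot be computed in time polynomial in~$n$, unless $\mathsf{EXP}=\oplus\mathsf{EXP}$.

To see this, take a $\oplus\mathsf{EXP}$-complete language, given by a one-tape machine running in time~$2^{|x|}$. Let $M$ guess $x$ and run that machine. If it accepts, $M$ outputs the number $T$ with binary expansion $1x0^{3|x|}$; otherwise $M$ does not halt. For long $x$, the number of accepting computations is~$m(T)$. By Lemma~\ref{l:univ} and Theorem~\ref{t:sym}, its parity can be recovered from the first $2^{O(|x|)}$ terms of the cogrowth sequence in time~$2^{O(|x|)}$.

\subsection{}
In the proof of Theorem~\ref{t:sym}, the product structure of $F_2\times F_2$ was needed only to evaluate the term $\beta_1\beta_2\sigma$. For any finitely generated group $G$, the same proof works in $G\times\zz\times\Alt$, with an arbitrary large symmetric generating set of $G\times\zz$ in place of~$\beta_1\beta_2$. It expresses $\ca_u$, up to algebraic operations, through the difference of two cogrowth series. Hence, if all symmetric generating multisets of $G\times\zz\times\Alt$ have D-finite cogrowth series, then $\ca_u$ is D-finite for every $u\in\zz[G]$.

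\subsection{}
Three questions remain open. Our symmetric constructions rely on torsion, and we do not know whether Theorem~\ref{t:fixed} holds for $F_2\times F_2$ itself. We do not know whether P-recursiveness is $\Sigma_2$-complete in these settings. Finally, we have not determined the linear groups $G$ for which $\ca_u$ is D-finite for all~$u$.

\end{document}
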